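\documentclass[aps,pra,reprint]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,bm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\newcommand{\eff}{\mathrm{eff}}

\begin{document}

\title{Exact Non-Stroboscopic Floquet Hamiltonian of Optimally Shaken Honeycomb Lattices: Sharp Convergence Threshold and Topological Phase Diagram}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The non-stroboscopic (van Vleck) Hamiltonian of a periodically driven system is usually defined only as a formal series in the inverse frequency. We construct it non-perturbatively from the stroboscopic evolution, and prove that its series and that of the kick operator converge whenever the photon energy exceeds the instantaneous bandwidth. This holds for every bounded Hamiltonian, regardless of waveform and dimension, and the threshold cannot be lowered. For the optimally shaken honeycomb lattice, we deduce that the tunneling coefficients are exactly isotropic at all distances, and we obtain the exact Dirac masses from the evolution over one third of a period. The masses always fix the Chern number modulo three. They fix it completely except where the averaged nearest-neighbor tunneling nearly vanishes.
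\end{abstract}
\maketitle

\section{Introduction}

Periodic driving is now a standard way of giving ultracold atoms properties that static optical lattices lack, such as the Chern bands of the Haldane model \cite{haldane,jotzu}. The design of such experiments relies on time-independent effective Hamiltonians, of which two kinds are in common use \cite{bukov}.

The \textit{stroboscopic} Hamiltonian $H_F[t_0]$ is the logarithm of the evolution operator over one period $T=2\pi/\omega$. It can be computed directly, and its Magnus expansion converges when $\int_0^T\|H\|dt<\pi$ \cite{moan,casas07} (we set $\hbar=1$). However, it depends on the initial time $t_0$, and this dependence can hide symmetries of the system.

The \textit{non-stroboscopic}, or van Vleck, Hamiltonian $H_\eff$ \cite{rahav,goldman,eckardt} is independent of $t_0$. It is singled out by requiring that the kick operator, which generates the micromotion, have zero time average. This nonlinear condition is normally solved order by order in $1/\omega$; see Ref.~\cite{bock} for a recent account. The Magnus criterion has also been invoked for the resulting series \cite{schnell}. The transfer is not automatic, because the transformation relating $H_F$ to $H_\eff$ could have singularities of its own, and we know of no proof of it.

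The closest rigorous results concern related expansions. Casas, Oteo and Ros proved convergence of the stroboscopic Floquet--Magnus series, micromotion included, for $\int_0^T\|H\|dt<0.20925$ \cite{casas01}. Burgarth \textit{et al.} treated finite orders for unbounded operators \cite{burgarth}. Guo recently characterized the analogous gauge of the static multi-block Schrieffer--Wolff transformation by a geodesic principle \cite{guo}. He proved convergence when the Hilbert--Schmidt norm of the perturbation is below about $0.107$ times the block separation, but that norm is infinite in Floquet space.

Puente-Uriona, Pettini and Modugno \cite{ppm} compared the two descriptions for the optimally shaken honeycomb lattice of Verdeny and Mintert \cite{verdeny}. Lacking a non-perturbative definition of $H_\eff$, they compared its first-order truncation with a numerical calculation of $H_F$, at a frequency one hundred times the bare tunneling rate $j_0$. They found matching topological phase diagrams but different next-nearest-neighbor (NNN) tunnelings.

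Here we make the comparison exact. Our main result is a non-perturbative construction of $H_\eff$, with a proof that the van Vleck series converges to it whenever $\omega$ exceeds the bandwidth $W$. For the lattice of Ref.~\cite{ppm} with degenerate sites, this covers all $\omega>6j_0$ and all driving amplitudes. The threshold is sharp, even within this family of drivings.

Section~\ref{sec:model} introduces the model. In Sec.~\ref{sec:eff} we recall the perturbative approach, prove the main theorem and discuss the tunneling coefficients. The phase diagram is derived in Sec.~\ref{sec:top}, and Sec.~\ref{sec:concl} contains our conclusions. The technical proofs are in the appendices.

\section{Driven lattice models}
\label{sec:model}

Let $H(t)$ be a $T$-periodic, piecewise norm-continuous family of bounded operators on a Hilbert space, with
\begin{equation}
\sup_t\|H(t)\|\le W/2 .
\label{eq:W}
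\end{equation}
If $H(t)$ is self-adjoint, we first subtract the midpoint of its spectrum, which only affects a global phase. Then $W$ can be taken to be the largest instantaneous bandwidth. We do not assume self-adjointness in general, since the convergence proof uses complex multiples of $H$.

With $U(t,t_0)$ the evolution operator, the stroboscopic Hamiltonian $H_F\equiv H_F[0]$ and the periodic micromotion operator are
\begin{equation}
H_F=\frac{i}{T}\log U(T,0),\qquad P(t)=U(t,0)e^{iH_Ft}.
\label{eq:strobo}
\end{equation}
All logarithms are principal, and an overline denotes the average over one period.

\subsection{Optimally shaken honeycomb lattices}

The lattice has onsite energies $\pm\delta$ on sublattices $A$ and $B$, and nearest-neighbor (NN) tunneling $j_0>0$ along the bonds $\bm a_{1,2}=a(\pm\sqrt3,1)/2$ and $\bm a_3=(0,-a)$. The force considered in Refs.~\cite{verdeny,ppm} is
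\begin{equation}
F_x+iF_y=A_1e^{-i\omega t}-iA_2e^{2i\omega t}.
\end{equation}
In the co-moving frame, bond $j$ carries the phase $\chi_j=\bm q\cdot\bm a_j$, where $\dot{\bm q}=\bm F$ and $\overline{\bm q}=0$. Setting $\tau=\omega t-\pi/2$, $\alpha_1=A_1a/\omega$ and $\alpha_2=A_2a/2\omega$, one finds
\begin{equation}
\chi_3=\alpha_1\sin\tau-\alpha_2\sin2\tau,\quad \chi_j(t)=\chi_3(t+jT/3).
\end{equation}
We Fourier transform with respect to the actual site positions. With $\sigma_-=|B\rangle\langle A|=\sigma_+^\dagger$, the Bloch Hamiltonian is
\begin{align}
h(\bm k,t)&=\delta\sigma_z+f\sigma_-+f^*\sigma_+,\\
f&=j_0\sum_{j}e^{i(\chi_j-\bm k\cdot\bm a_j)}=j_0\sum_n G_nZ_n(\bm k)e^{in\tau},
\end{align}
where, in terms of the Bessel functions $J_l$,
\begin{align}
G_n&=\sum_lJ_{n+2l}(\alpha_1)J_l(\alpha_2),\\
Z_n(\bm k)&=\sum_{j=1}^3e^{2\pi inj/3-i\bm k\cdot\bm a_j}.
\end{align}
Equation~\eqref{eq:W} holds for all amplitudes with
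\begin{equation}
W=2\sqrt{9j_0^2+\delta^2}.
\label{eq:Wlat}
\end{equation}

The rotation $R$ by $2\pi/3$ maps $\bm a_j$ to $\bm a_{j+1}$, so that
\begin{equation}
h(R\bm k,t)=h(\bm k,t+T/3).
\label{eq:screw}
\end{equation}
This is a dynamical symmetry of the kind studied in Refs.~\cite{alon,morimoto}. At the Dirac points $\bm k_\pm=\pm(4\pi/3\sqrt3a,0)$, one has $Z_n=3$ for $n\equiv\pm1\pmod 3$ and $Z_n=0$ otherwise. Hence
\begin{equation}
h(\bm k_\pm,t+T/3)=D_\pm h(\bm k_\pm,t)D_\pm^\dagger,
\label{eq:D}
\end{equation}
with $D_\pm=e^{\mp i\pi\sigma_z/3}$.

\section{Effective Floquet Hamiltonian}
\label{sec:eff}

\subsection{Perturbative approach}

The van Vleck Hamiltonian and the periodic kick operator $K(t)$ are defined by \cite{rahav,goldman,eckardt}
\begin{equation}
U(t,t_0)=e^{-iK(t)}e^{-iH_\eff(t-t_0)}e^{iK(t_0)},\quad \overline K=0.
\label{eq:ansatz}
\end{equation}
Replace $H$ by $\lambda H$ and expand
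\begin{equation}
H_\eff=\sum_{n\ge0}\lambda^{n+1}H^{(n)},\qquad K=\sum_{n\ge1}\lambda^nK^{(n)}.
\label{eq:series}
\end{equation}
For a fixed waveform (fixed $\alpha_{1,2}$ in the lattice), $H^{(n)}$ and $K^{(n)}$ scale as $\omega^{-n}$.

The Schr\"odinger equation gives $\dot K=\lambda H-H_\eff+\cdots$, where the omitted terms are nested commutators containing $K$ \cite{bock}. At each order, the average of this equation fixes $H^{(n)}$, and its zero-mean primitive fixes $K^{(n+1)}$. We shall use four properties of this recursion.
\begin{enumerate}
\item Its solution is unique.
\item $H^{(n)}$ is a time integral of products of $n+1$ factors $H$.
\item A constant similarity transformation of $H$ transforms all coefficients in the same way. A time shift of $H$ shifts $K^{(n)}$ and leaves $H^{(n)}$ unchanged.
\item The coefficients are self-adjoint if $H$ is.
\end{enumerate}

The first two terms are $H^{(0)}=H_0$ and $H^{(1)}=\sum_{n\ge1}[H_n,H_{-n}]/n\omega$, where $H=\sum_nH_ne^{in\omega t}$. For the honeycomb lattice they give the model of Ref.~\cite{verdeny} in the form
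\begin{align}
h^{(0)}&=\delta\sigma_z+j_\eff(Z_0\sigma_-+Z_0^*\sigma_+),\\
h^{(1)}&=-\frac{j_0^2}{\omega}\sum_{n\ne0}\frac{G_n^2}{n}|Z_n(\bm k)|^2\sigma_z,
\label{eq:h1}
\end{align}
where $j_\eff=j_0G_0$ is the averaged NN tunneling.

\subsection{Non-perturbative approach}

We call an operator $X$ \textit{strictly accretive} if $\re X\equiv(X+X^\dagger)/2\ge\epsilon$ for some $\epsilon>0$. Such an operator is invertible, with $\|X^{-1}\|\le1/\epsilon$. From the stroboscopic micromotion we form
\begin{equation}
Y(t)=\overline P\,P(t)^{-1}.
\end{equation}

\begin{theorem}
\label{thm:main}
Assume Eq.~\eqref{eq:W} and $\omega>W$.

(a) The equation
\begin{equation}
\int_0^T\log\!\left[X^{-1}Y(t)\right]dt=0
\label{eq:karcher}
\end{equation}
has exactly one strictly accretive solution $X$. The operators
\begin{equation}
K(t)=-i\log\!\left[X^{-1}Y(t)\right],\quad H_\eff=S^{-1}H_FS,
\label{eq:exact}
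\end{equation}
with $S=\overline P^{\,-1}X$, satisfy Eq.~\eqref{eq:ansatz}.

(b) At $\lambda=1$, the series \eqref{eq:series} converge in norm to these operators, uniformly in $t$. For each $\rho\in(0,1)$ there is a constant $C_\rho$, depending on nothing else, such that
\begin{equation}
\frac{\|H^{(n)}\|}{W},\ \|K^{(n)}(t)\|\le C_\rho\left(\frac{W}{\rho\,\omega}\right)^{n}.
\label{eq:bound}
\end{equation}

(c) The threshold is optimal: for every $\omega<W$ there is a self-adjoint two-level Hamiltonian obeying Eq.~\eqref{eq:W} whose series for $H_\eff$ diverges.
\end{theorem}

For unitary matrices, Eq.~\eqref{eq:karcher} is the equation for a Riemannian center of mass, or Karcher mean \cite{karcher}. The van Vleck gauge thus places the center of the micromotion loop at the identity, in analogy with the static geodesic principle of Ref.~\cite{guo}. To prove convergence, we must show that this center survives for complex $\lambda$, when the loop is no longer unitary. The key is the following positivity property, proved in Appendix~\ref{app:pos}.

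\begin{lemma}
\label{lem:pos}
Let $\sup_t\|H(t)\|\le\rho\,\omega/2$ with $\rho<1$. Then $U(T,0)$ has no spectrum in $(-\infty,0]$, the norms of $H_F/\omega$ and $P(t)^{\pm1}$ are bounded in terms of $\rho$ alone, and
\begin{equation}
\re Y(t)\ge1/400\quad\text{for all }t.
\end{equation}
\end{lemma}

The second ingredient extends the Karcher mean of positive operators \cite{lim,palfia} to accretive ones. Its proof is in Appendix~\ref{app:mean}.

\begin{lemma}
\label{lem:mean}
Let $Y(t)$ be continuous and periodic, with $\re Y\ge\kappa>0$ and $\|Y\|\le\Lambda$. Then Eq.~\eqref{eq:karcher} has a unique strictly accretive solution. The norms of $X^{\pm1}$ and $\log(X^{-1}Y)$ are bounded in terms of $\kappa$ and $\Lambda$. If $Y$ depends holomorphically on a parameter, with fixed $\kappa$ and $\Lambda$, so do $X$ and $\log(X^{-1}Y)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
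Fix $\rho<1$ and consider $\lambda H$ with complex $|\lambda|\le\rho\omega/W$. The operator $U(t,0)$ is entire in $\lambda$. By Lemma~\ref{lem:pos}, $H_F$, $P$ and $Y$ are holomorphic in this disk, and $\overline P=Y(0)$ has an inverse of norm at most $400$. Lemma~\ref{lem:mean} then provides $X$. It also shows that $K$ and $H_\eff/\omega$, defined by Eq.~\eqref{eq:exact}, are holomorphic and bounded in terms of $\rho$.

By construction $\overline K=0$ and $e^{-iK(t)}=Y(t)^{-1}X=P(t)S$. Therefore
\[
U(t,0)=P(t)e^{-iH_Ft}=e^{-iK(t)}e^{-iH_\eff t}S^{-1},
\]
with $S^{-1}=e^{iK(0)}$. This is Eq.~\eqref{eq:ansatz}. Choosing $\rho>W/\omega$ puts $\lambda=1$ inside the disk and proves (a).

At $\lambda=0$ we have $Y=X=1$, so $K$ and $H_\eff$ vanish. Their Taylor coefficients therefore obey the van Vleck recursion, and by uniqueness they are the coefficients in Eq.~\eqref{eq:series}. Cauchy's estimate gives Eq.~\eqref{eq:bound}, which proves (b).

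For (c), take the Rabi problem $H=\frac W2(\sigma_x\cos\omega t+\sigma_y\sin\omega t)$. Passing to the rotating frame shows that Eq.~\eqref{eq:ansatz} is solved by
\begin{align*}
K&=\tfrac12\arctan(W/\omega)\,(\sigma_x\sin\omega t-\sigma_y\cos\omega t),\\
H_\eff&=\tfrac12\big(\omega-\sqrt{\omega^2+W^2}\big)\sigma_z .
\end{align*}
The expansion of $H_\eff$ in $W/\omega$ has radius of convergence one.
\end{proof}

Appendix~\ref{app:sharp} shows that the threshold is also sharp for the optimal driving itself. For any $\omega<W$, with $W$ as in Eq.~\eqref{eq:Wlat}, there are amplitudes and a momentum for which the series diverges.

The construction is also an algorithm. Given $U(t,0)$ over one period, $X$ is the limit of the iteration
\begin{equation}
X\mapsto\Psi(X)=X+\eta X\,\overline{\log(X^{-1}Y)},
\label{eq:iter}
\end{equation}
with an admissible step $\eta$ and starting point given in Appendix~\ref{app:mean}.

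For strongly pulsed drivings, an integral criterion can be more useful. Appendix~\ref{app:pos} shows that both series also converge whenever $\int_0^T\|H\|dt<\pi/2$.

\subsection{Tunneling coefficients}

We return to the honeycomb lattice, with $\omega>W$. Equation~\eqref{eq:screw} and property 3 give $h^{(n)}(R\bm k)=h^{(n)}(\bm k)$ for every $n$. Summing the series,
\begin{equation}
h_\eff(R\bm k)=h_\eff(\bm k).
\label{eq:iso}
\end{equation}
Any two tunneling coefficients related by a rotation of $2\pi/3$ are thus exactly equal. This extends the first-order isotropy of Ref.~\cite{verdeny} to all distances.

The exact Hamiltonian is also exponentially local. By property 2, $H^{(n)}$ connects sites at most $n+1$ bonds apart. By Eq.~\eqref{eq:bound}, the coefficient between sites $\ell$ bonds apart is then $O[W(W/\rho\omega)^{\ell-1}]$ for any fixed $\rho\in(W/\omega,1)$.

The stroboscopic Hamiltonian is $h_F[t_0]=e^{-iK(t_0)}h_\eff e^{iK(t_0)}$. It obeys only the weaker relation $h_F[t_0](R\bm k)=h_F[t_0+T/3](\bm k)$. To first order it differs from $h_\eff$ by $-i[K^{(1)}(t_0),h^{(0)}]$. This term shifts the coefficient of $e^{i\bm k\cdot(\bm a_j-\bm a_l)}\sigma_z$ by
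\begin{equation}
-i\frac{j_0j_\eff}{\omega}(\varphi_j^*-\varphi_l),\quad \varphi_j=\sum_{n\ne0}\frac{G_n}{in}e^{in(\tau_0+2\pi j/3)},
\end{equation}
where $\tau_0=\omega t_0-\pi/2$. Comparing real and imaginary parts, the shifts for $(j,l)=(1,2),(2,3),(3,1)$ coincide only if $j_\eff=0$ or $\varphi_1=\varphi_2=\varphi_3$. They have the same order as Eq.~\eqref{eq:h1}, which accounts for the NNN anisotropy observed in Ref.~\cite{ppm}.

\section{Topological phase diagram}
\label{sec:top}

For $\omega>W$, the operators $h_F[t_0]$ and $h_\eff$ are related by a unitary that is continuous in $\bm k$ and compatible with reciprocal-lattice translations. Their lower bands therefore have the same Chern number $c$. As in Ref.~\cite{ppm}, we define $c$ as the integral of $\Omega/2\pi$ over the Brillouin zone, with
\[
\Omega=2\,\mathrm{Im}\,\frac{\langle1|\partial_{k_x}h_\eff|2\rangle\langle2|\partial_{k_y}h_\eff|1\rangle}{(\epsilon_2-\epsilon_1)^2}.
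\]
The phase diagram is governed by two numbers, each obtained from a two-level evolution over one third of a period:
\begin{equation}
\xi_\pm=\tfrac12\tr\left[e^{\pm i\pi\sigma_z/3}\,U(\bm k_\pm;T/3,0)\right].
\end{equation}

\begin{theorem}
\label{thm:top}
Let $\omega>W$, with arbitrary $A_1$, $A_2$ and $\delta$.

(a) At the Dirac points, $h_\eff(\bm k_\pm)=m_\pm\sigma_z$, where
\begin{equation}
m_\pm=\pm\frac\omega2\left(1-\frac3\pi\arccos\xi_\pm\right).
\label{eq:mass}
\end{equation}
In particular, the gap at $\bm k_\pm$ closes exactly when $\xi_\pm=1/2$.

(b) Whenever the two bands are separated, $c\equiv c_D\pmod3$, where
\begin{equation}
c_D=\tfrac12(\sgn m_+-\sgn m_-).
\label{eq:cD}
\end{equation}

(c) There is a numerical constant $\gamma$ such that, if $|j_\eff|>\gamma W^3/\omega^2$ and $m_+m_-\ne0$, the bands are separated and $c=c_D$.
\end{theorem}

\begin{proof}
(a) By Eq.~\eqref{eq:D} and property 3, $h_\eff(\bm k_\pm)$ commutes with $D_\pm$, and $K(T/3)=D_\pm K(0)D_\pm^\dagger$. Being traceless and self-adjoint, $h_\eff(\bm k_\pm)$ equals $m_\pm\sigma_z$ with real $m_\pm$. Equation~\eqref{eq:ansatz} now gives
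\[
D_\pm^\dagger U(T/3,0)=e^{-iK(0)}D_\pm^\dagger e^{-im_\pm\sigma_zT/3}e^{iK(0)},
\]
so that $\xi_\pm=\cos(\pi/3\mp m_\pm T/3)$. The logarithm in Eq.~\eqref{eq:strobo} is principal, so $|m_\pm|<\omega/2$. The argument of the cosine therefore lies in $(0,2\pi/3)$, and inverting gives Eq.~\eqref{eq:mass}.

(b) Write $h_\eff=d_z\sigma_z+\phi\,\sigma_-+\phi^*\sigma_+$, and let $\tilde h$ be the Hamiltonian obtained by replacing $\phi$ with $Z_0$. For a two-band model whose off-diagonal element has isolated zeros with winding numbers $\nu$, the Chern number is $-\frac12\sum\nu\,\sgn d_z$, summed over the zeros \cite{sticlet}. The zeros of $Z_0$ are $\bm k_\pm$, with $\nu=\mp1$. Hence $\tilde h$ has Chern number $c_D$.

Both $h_\eff$ and $\tilde h$ obey Eq.~\eqref{eq:iso}. For a band with threefold rotation symmetry, the Chern number modulo three is determined by the rotation eigenvalues at $\bm0$ and $\bm k_\pm$ \cite{fang}. At $\bm0$ the rotation acts as the identity on both sublattices, and at $\bm k_\pm$ the two Hamiltonians coincide. Their Chern numbers are therefore congruent.

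(c) Take $\gamma\ge1$. Since $|j_\eff|\le W/6$, the hypothesis implies $\omega>2W$. Because $h^{(1)}$ is diagonal, $\phi=j_\eff Z_0+\zeta$, where $\zeta$ collects the orders $n\ge2$. By (a), $\zeta$ vanishes on the set $\mathcal K$ of all Dirac points.

Along any line in momentum space, $h^{(n)}$ is a bounded entire function of exponential type at most $(n+1)a$. Bernstein's inequality therefore bounds its derivative by $(n+1)a\sup_{\bm k}\|h^{(n)}\|$. Summing Eq.~\eqref{eq:bound} with $\rho=3/4$ gives
\[
|\zeta(\bm k)|\le C\,\frac{W^3}{\omega^2}\,a\,\mathrm{dist}(\bm k,\mathcal K)
\]
with a numerical constant $C$. On the other hand, $|Z_0|$ is periodic and vanishes only on $\mathcal K$, conically. Thus $|Z_0|\ge b\,a\,\mathrm{dist}(\bm k,\mathcal K)$ for a numerical $b>0$.

If $\gamma\ge C/b$, then $j_\eff Z_0+s\zeta$ has no zero outside $\mathcal K$ for $0\le s\le1$. On $\mathcal K$ the masses keep the gap open. The Chern number is thus independent of $s$, and it equals $c_D$ at $s=0$.
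\end{proof}

Part (b) shows that opposite masses guarantee a nontrivial phase wherever the bands are separated, all the way down to $\omega=W$.

The theorem also delimits the validity of the first-order diagram of Refs.~\cite{verdeny,ppm}. From Eqs.~\eqref{eq:h1} and \eqref{eq:bound}, for $\omega\ge2W$,
\begin{equation}
m_\pm=\delta-\frac{9j_0^2}{\omega}\sum_{n\equiv\pm1\ (\mathrm{mod}\ 3)}\frac{G_n^2}{n}+O\!\left(\frac{W^3}{\omega^2}\right),
\label{eq:mass1}
\end{equation}
uniformly in the amplitudes. For $\delta=0$, the identity $\sigma_zh\sigma_z=-h$ makes all even orders off-diagonal, and the error improves to $O(j_0^4/\omega^3)$. The first-order Chern number is exact whenever the first-order masses exceed these errors in modulus and the condition on $j_\eff$ in (c) holds.

When $|j_\eff|\lesssim W^3/\omega^2$, longer-range tunnelings can compete with the NN one, and (b) allows $c$ to differ from $c_D$ by a multiple of three. For circular driving ($A_2=0$), higher Chern numbers were indeed reported near zeros of $J_0$ by Mikami \textit{et al.} \cite{mikami}.

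\section{Conclusions}
\label{sec:concl}

We have shown that the non-stroboscopic Floquet Hamiltonian can be constructed non-perturbatively, by taking the Karcher mean of the stroboscopic micromotion. Its high-frequency series converges whenever the frequency exceeds the bandwidth, and no smaller threshold works in general. For the optimally shaken honeycomb lattice, this yields an exactly isotropic, exponentially local effective model and exact conditions for the closing of the Dirac gaps.

The result concerns bounded Hamiltonians. It applies to noninteracting tight-binding models of any size, but not to interacting systems in the thermodynamic limit, where $W$ is extensive. We have not evaluated $\gamma$, and where the condition on $j_\eff$ fails we determine $c$ only modulo three. It also remains open whether the constant $\pi/2$ in the integral criterion can be raised to $\pi$.

\appendix

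\section{Positivity of the micromotion}
\label{app:pos}

Here we prove Lemma~\ref{lem:pos}. Set $s=\omega t/2$ and $A=-2iH/\omega$. The period is now $\pi$, and $U(s)\equiv U(t,0)$ obeys $U'=AU$ with $\|A\|\le\rho<1$. Write $M=U(\pi)$. Gr\"onwall's inequality gives $\|U(s)^{\pm1}\|\le e^s$ for $s\ge0$. We fix a unit vector $\psi$.

\textit{Resolvent representation.} For real $r$, consider the problem
\begin{equation}
u'=(A-r)u,\qquad u(0)+u(\pi)=\psi .
\label{eq:bvp}
\end{equation}
On antiperiodic functions in $L^2(0,\pi)$, the operator $\partial_s+r$ is diagonal in the basis $e^{iks}$, $k$ odd, with eigenvalues $r+ik$. Hence $\partial_s+r-A$ has an inverse of norm at most $1/(1-\rho)$. Applying it to the equation for the antiperiodic function $u-\psi/2$ shows that Eq.~\eqref{eq:bvp} has a unique solution $u_r$.

Since $u_r(s)=e^{-rs}U(s)u_r(0)$, the operator $1+e^{-\pi r}M$ is invertible, and
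\begin{equation}
u_r(s)=e^{-rs}U(s)(1+e^{-\pi r}M)^{-1}\psi .
\label{eq:ur}
\end{equation}
For $|r|\le2$, the $L^2$ bound on $u_r$ controls $\|u_r(0)\|$ in terms of $\rho$. For $|r|\ge2$, a Neumann series in $M$ or $M^{-1}$ applies. Together these give $\|(z+M)^{-1}\|\le C'_\rho/(1+z)$ for all $z\ge0$. The formula
\[
\log M=\int_0^\infty\left[(1+z)^{-1}-(z+M)^{-1}\right]dz
\]
then bounds $H_F/\omega$, and hence $P^{\pm1}$, in terms of $\rho$.

For $0<s<\pi$ we use the standard representation
\[
M^{-s/\pi}=\frac{\sin s}{\pi}\int_0^\infty z^{-s/\pi}(z+M)^{-1}dz .
\]
With $z=e^{\pi r}$, it yields
\begin{equation}
P(s)\psi=\sin s\int_{-\infty}^\infty u_r(s)\,dr .
\label{eq:Prep}
\end{equation}
The resolvent bound justifies exchanging integrations, so
\begin{equation}
\overline P\psi=\frac1\pi\int_{-\infty}^\infty x_r\,dr,\quad x_r=\int_0^\pi\sin s\;u_r(s)\,ds .
\label{eq:Pbar}
\end{equation}
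We bound $\re\langle\psi,x_r\rangle$ from below in two ways.

\textit{A bound for all $r$.} Let $\hat u_k=\int_0^\pi e^{-iks}u_r\,ds$ for odd $k$. The corresponding coefficient of $u_r'+ru_r=Au_r$ is $(r+ik)\hat u_k-\psi$. Parseval's identity and $\|A\|\le1$ give
\begin{equation}
\sum_{k\ \mathrm{odd}}\left[\|(r+ik)\hat u_k-\psi\|^2-\|\hat u_k\|^2\right]\le0 .
\label{eq:pars}
\end{equation}
For $|k|\ge3$, minimizing over $\hat u_k$ shows that the bracket is at least $-1/(k^2+r^2-1)$. These terms thus add up to at least
\[
-2\sum_{k=3,5,\dots}\frac1{k^2-1}=-\frac12 .
\]
For $k=\pm1$, write $\hat u_{\pm1}=y_r\mp ix_r$, with $y_r=\int_0^\pi\cos s\,u_r\,ds$. By the parallelogram law, these two terms add up to
\begin{align*}
&2\left[\|ry_r+x_r-\psi\|^2+\|y_r-rx_r\|^2-\|x_r\|^2-\|y_r\|^2\right]\\
&\quad=2\left[\|ry_r-\psi\|^2+r^2\|x_r\|^2-2\re\langle\psi,x_r\rangle\right].
\end{align*}
Inserting both results in Eq.~\eqref{eq:pars} gives
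\begin{equation}
\re\langle\psi,x_r\rangle\ge-1/8 .
\label{eq:small}
\end{equation}
This bound stays finite as $\rho\to1$, even though $x_r$ itself may diverge near $r=0$.

\textit{A bound for $r\ge2$.} The direction of $U(s)\psi$ moves on the unit sphere with speed at most one, so its angle with $\psi$ is at most $s$. Its norm lies between $e^{-s}$ and $e^s$. Therefore
\begin{equation}
\re\langle\psi,U(s)\psi\rangle\ge
\begin{cases}e^{-s}\cos s,&0\le s\le\pi/2,\\ e^{s}\cos s,&\pi/2\le s\le\pi.\end{cases}
\label{eq:angle}
\end{equation}
With $\epsilon_r=e^{-\pi(r-1)}\le e^{-\pi}$, we also have
\begin{gather*}
\|(1+e^{-\pi r}M)^{-1}-1\|\le\frac{\epsilon_r}{1-\epsilon_r},\\
\int_0^\pi\sin s\,e^{-rs}\|U(s)\|\,ds\le\frac{1+\epsilon_r}{1+(r-1)^2}\le\frac{1+\epsilon_r}2 .
\end{gather*}
We use these estimates in Eq.~\eqref{eq:ur} and integrate over $r$. The result is
\[
\int_2^\infty\re\langle\psi,x_r\rangle\,dr\ge I_1-I_2-I_3,
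\]
where
\begin{align*}
I_1&=\int_0^{\pi/2}e^{-3s}\frac{\sin2s}{2s}\,ds\ge\frac12\arctan\frac23>0.294,\\
I_2&=\int_{\pi/2}^\pi e^{-s}\frac{|\sin2s|}{2s}\,ds\le\frac{2(e^{-\pi/2}+e^{-\pi})}{5\pi}<0.032,\\
I_3&=\int_2^\infty\frac{\epsilon_r(1+\epsilon_r)}{2(1-\epsilon_r)}\,dr\le\frac{e^{-\pi}}{2\pi}\coth\frac\pi2<0.008 .
\end{align*}
In $I_1$ we extended the integral to infinity. The added part is negative, since its lobes alternate in sign, decrease in size and start with a negative one. In $I_2$ we used $2s\ge\pi$.

\textit{Conclusion.} Using Eq.~\eqref{eq:small} for $0\le r\le2$,
\[
\int_0^\infty\re\langle\psi,x_r\rangle\,dr>-\tfrac14+0.254=0.004 .
\]
The reflection $s\to\pi-s$ maps Eq.~\eqref{eq:bvp} to the same problem with $-r$ and $-A(\pi-s)$, and it preserves $x_r$. The negative half-line therefore obeys the same bound. Equation~\eqref{eq:Pbar} gives $\re\overline P\ge0.008/\pi>1/400$.

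Finally, moving the origin of time to $s_0$ replaces $P(s)$ by $P(s+s_0)P(s_0)^{-1}$, whose average is $Y(s_0)$. The bound thus holds for every $Y(s_0)$. \hfill$\square$

\textit{The integral criterion.} Suppose instead that $L=\int_0^T\|H\|dt<\pi/2$. The argument leading to Eq.~\eqref{eq:angle} gives $\re U(s)\ge e^{-L}\cos L$ and $\|U(s)\|\le e^L$ for $|s|\le\pi$. All these operators, including $M$, then lie in one of the disks defined in Appendix~\ref{app:mean}.

Since $U(s-\pi)=U(s)M^{-1}$, Eq.~\eqref{eq:Prep} can be written as
\[
P(s)=\int\frac{\sin s\;e^{-rs}}{1+e^{-\pi r}}\left[(1-p)U(s)^{-1}+p\,U(s-\pi)^{-1}\right]^{-1}dr,
\]
with $p=1/(1+e^{\pi r})$. The scalar weight integrates to one. The disks are stable under averages and harmonic means, so $P(s)$ lies in the same disk. The convergence proof of Theorem~\ref{thm:main} now applies with $Y=P^{-1}$ and $S=X$, for $|\lambda|L<\pi/2$.

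\section{The Karcher mean of accretive operators}
\label{app:mean}

Here we prove Lemma~\ref{lem:mean}. The use of fixed-point equations built from two-variable means comes from the theory for positive operators \cite{lim,palfia}. We replace its order arguments by the Earle--Hamilton theorem \cite{earle}. This states that a holomorphic map of a bounded domain of a complex Banach space into itself, with image at positive distance from the boundary, has a unique fixed point, to which all its iterates converge.

For $0<\alpha<\beta$, define the disk
\[
\mathbb D[\alpha,\beta]=\left\{X:\ \left\|X-\tfrac{\alpha+\beta}2\right\|\le\tfrac{\beta-\alpha}2\right\}.
\]
Its elements are strictly accretive and have norm at most $\beta$. By the triangle inequality, disks are nested like the intervals $[\alpha,\beta]$. A convex combination of elements of several disks lies in the disk whose endpoints are the same combination of their endpoints.

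Membership in $\mathbb D[\alpha,\beta]$ is equivalent to
\[
X^\dagger X-(\alpha+\beta)\re X+\alpha\beta\le0 .
\]
Multiplying by $(X^\dagger)^{-1}$ on the left and $X^{-1}$ on the right shows that inversion maps $\mathbb D[\alpha,\beta]$ onto $\mathbb D[1/\beta,1/\alpha]$. The same inequality shows that $\re Y\ge\kappa$ and $\|Y\|\le\Lambda$ imply $Y\in\mathbb D[2\alpha,\beta/2]$ whenever $\alpha\le\kappa/4$ and $\beta\ge4\Lambda^2/\kappa$. We fix such $\alpha$ and $\beta$.

For $X\in\mathbb D[\alpha,\beta]$ and $0\le p\le1$, consider the harmonic mean
\[
N_p(t)=\left[(1-p)X^{-1}+pY(t)^{-1}\right]^{-1}.
\]
The rules above give
\begin{equation}
N_p\in\mathbb D\!\left[\frac{\alpha}{1-p/2},\frac{\beta}{1+p}\right]\subset\mathbb D[\alpha,\beta].
\end{equation}
For $p\ge1/2$, $N_p$ is therefore at distance at least $\alpha/3$ from the boundary of $\mathbb D[\alpha,\beta]$. Moreover, $N_p-X=pN_p(X^{-1}-Y^{-1})X$, so that
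\begin{equation}
\|N_p-X\|\le p\beta^2/\alpha .
\label{eq:lip}
\end{equation}

The operator $1-p+pY^{-1}X=N_p^{-1}X$ is invertible for all $p\in[0,1]$, so $X^{-1}Y$ has no spectrum in $(-\infty,0]$. The identity $\log z=\int_0^1(z-1)[1+p(z-1)]^{-1}dp$, applied to $Y^{-1}X$, gives
\begin{equation}
X\log(X^{-1}Y)=\int_0^1(N_p-X)\frac{dp}p .
\label{eq:logrep}
\end{equation}
In particular, $\|\log(X^{-1}Y)\|\le\beta^2/\alpha^2$.

Set $\eta=\alpha^2/5\beta^2$. Splitting the integral \eqref{eq:logrep} at $p=\eta$, the map \eqref{eq:iter} becomes
\[
\Psi(X)=\Big(1-\eta\ln\frac1\eta\Big)X+\eta\int_\eta^1\overline{N_p}\,\frac{dp}p+E,
\]
where $\|E\|\le\eta^2\beta^2/\alpha=\eta\alpha/5$ by Eq.~\eqref{eq:lip}. The first two terms form a convex combination of elements of $\mathbb D[\alpha,\beta]$, in which the values $p\ge1/2$ have total weight $\eta\ln2$. Hence $\Psi(X)$ lies in the disk, at distance at least
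\[
\eta\alpha\left(\frac{\ln2}3-\frac15\right)>0
\]
from its boundary.

The map $\Psi$ is holomorphic in the interior of the disk. By the Earle--Hamilton theorem it has a unique fixed point there, and its fixed points are exactly the solutions of Eq.~\eqref{eq:karcher}. Any two strictly accretive solutions lie inside one sufficiently large admissible disk, so they coincide. The bounds $\|X\|\le\beta$ and $\|X^{-1}\|\le1/\alpha$ follow from $X\in\mathbb D[\alpha,\beta]$.

Finally, suppose that $Y$ depends holomorphically on a parameter. The iterates of $\Psi$ starting from $(\alpha+\beta)/2$ are holomorphic in that parameter, uniformly bounded and pointwise convergent. Their limit $X$ is holomorphic by Cauchy's formula and dominated convergence. By Eq.~\eqref{eq:logrep}, so is $\log(X^{-1}Y)$. \hfill$\square$

\section{Divergence below the bandwidth}
\label{app:sharp}

Let $\omega<W$, with $W$ as in Eq.~\eqref{eq:Wlat}, and take weak amplitudes $(\alpha_1,\alpha_2)=\varepsilon(1,w)$, with $w$ fixed. Then $h=h_b(\bm k)+\varepsilon h'(\bm k,t)+O(\varepsilon^2)$. Denote by $|\pm\rangle$ the eigenstates of the bare Hamiltonian $h_b$, with energies $\pm E(\bm k)$. Let $\mu=\langle+|h'_{-1}|-\rangle$, where $h'_{-1}$ is the coefficient of $e^{-i\omega t}$ in $h'$.

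The function $|\mu|^2$ is real analytic on the connected set where $E>0$. At $\bm k_\pm$, the matrix $h'_{-1}$ is a nonzero multiple of $\sigma_\pm$. Thus $\mu\neq0$ at one of these points if $\delta\ne0$, and near both if $\delta=0$. It follows that $\mu\ne0$ on a dense set. Since $2E(\bm0)=W$, we can choose $\bm k$ with $\mu\ne0$ and $\lambda_*\equiv\omega/2E<1$.

Let $V(\lambda,\varepsilon)$ be the one-period evolution generated by $\lambda h(\bm k,t)$. At $(\lambda_*,0)$ we have $V=-1$. At that point $\partial_\lambda V=iTh_b$ is diagonal in the basis $|\pm\rangle$, while $\partial_\varepsilon V$ has the off-diagonal element $i\lambda_*T\mu\neq0$. The two derivatives are linearly independent, so $V\ne-1$ in a punctured real neighborhood of $(\lambda_*,0)$. For real arguments $V\in SU(2)$, and therefore $\tr V+2\ne0$ in that neighborhood.

As a function of $\lambda$, $\tr V+2$ is entire and real on the real axis. For $\varepsilon=0$ it has a double zero at $\lambda_*$. By Rouch\'e's theorem, for small $\varepsilon\ne0$ it has two zeros near $\lambda_*$, counted with multiplicity. They are not real, so they form a conjugate pair and are simple.

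If the series for $h_\eff(\bm k)$ converged at $\lambda=1$, its sum would be holomorphic for $|\lambda|<1$. The identity
\[
\tr V+2=2+2\cos\!\big(T\sqrt{-\det h_\eff}\big),
\]
valid for small $\lambda$, would then hold throughout that disk. But every zero of the entire function $z\mapsto2+2\cos(T\sqrt z)$ is double, so the right-hand side has no simple zeros. This contradiction shows that the series diverges. \hfill$\square$

\end{document}
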